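\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\eps{\varepsilon}
\newcommand\dd{\mathrm{d}}

\begin{document}

\title[Elementary blowup for supercritical wave systems]{An elementary construction of blowup for supercritical defocusing wave systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study wave systems $\Box u = (\nabla F)(u)$ for fields $u\colon \R^{1+d}\to\R^m$, where the potential $F$ is smooth, positive away from the origin, and homogeneous of order $p+1$ outside of the unit ball. Tao proved that when $d=3$, $p>5$ and $m\geq 40$, some such system has a smooth solution that blows up in finite time. We give a short proof of this theorem, valid for all $d\geq 3$, all energy-supercritical $p$, and all $m\geq 5$. The energy densities are given by explicit polynomials, the field is recovered from them by two integrations in one variable, and the potential is given by a formula. The Nash embedding theorem is not needed.
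\end{abstract}

\maketitle

\section{Introduction}

Write $|v|$ and $\langle v,w\rangle$ for the Euclidean norm and inner product. A map $F$ defined on a cone in $\R^m$ is \emph{homogeneous of order $\alpha$} if $F(\lambda v)=\lambda^\alpha F(v)$ for every $\lambda>0$ and every $v$ in the cone. A function on $\R^m$ is \emph{homogeneous of order $\alpha$ outside of the unit ball} if this identity holds whenever $\lambda\geq 1$ and $|v|\geq 1$. By a \emph{defocusing smooth potential} we mean a smooth function $F\colon\R^m\to\R$ with $F(v)>0$ for $v\neq 0$. Given such a potential, homogeneous of order $p+1$ outside of the unit ball for some $p>1$, we consider the system
\begin{equation}\label{nlw}
\Box u=(\nabla F)(u),\qquad \Box:=-\partial_t^2+\Delta_x,
\end{equation}
for $u\colon\R^{1+d}\to\R^m$. The model case is the scalar equation $\Box u=u^p$ with $p$ odd.

The energy $\int \frac12|\partial_t u|^2+\frac12|\nabla_x u|^2+F(u)\,\dd x$ is conserved and non-negative. For the scalar equation in three dimensions, smooth data give global smooth solutions when $p<5$, by J\"orgens \cite{jorgens}, and when $p=5$, by Struwe \cite{struwe} and Grillakis \cite{grillakis}. When $d\geq 3$ and $p>1+\frac4{d-2}$, the equation is \emph{energy-supercritical}, and the energy gives too little control at small scales. Tao \cite[Theorem 1.1]{tao} showed that global regularity can then fail: for $d=3$, each $p>5$ and each $m\geq 40$, he constructed a potential for which \eqref{nlw} has a solution that blows up.

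Blowup has since been proved for pure power nonlinearities in higher dimensions. Following the work of Merle, Rapha\"el, Rodnianski and Szeftel \cite{mrrs} on the Schr\"odinger equation, Shao, Wei and Zhang \cite{swz} and Buckmaster and Chen \cite{bc} treated complex-valued fields for certain $p$ with $d\geq 4$. For real scalar fields, Cadiot, Ionescu and Palasek \cite{cip} gave a computer-assisted proof for $p=3,5,7$ in dimensions $d\geq 9,7,6$ respectively, and Shao, Wei and Zhang \cite{swz2} treated $d\geq 4$ and large odd $p$. These results address the harder problem in which $F$ is fixed in advance, but they do not cover $d=3$.

The purpose of this paper is to give an elementary proof of Tao's theorem, in the following stronger form.

\begin{theorem}[Finite time blowup]\label{main}
Suppose that $d\geq 3$, $p>1+\frac4{d-2}$ and $m\geq 5$. One can find a defocusing smooth potential $F\colon\R^m\to\R$, homogeneous of order $p+1$ outside of the unit ball, and data $u_0,u_1\in C_c^\infty(\R^d;\R^m)$, for which \eqref{nlw} has no smooth solution on $\R^{1+d}$ with $u(0)=u_0$ and $\partial_t u(0)=u_1$.
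\end{theorem}

The case $d=3$, $m\geq 40$ is the theorem of \cite{tao}, where an extension to $d>3$ is predicted. The proof below is the same in every dimension. A further short computation allows $m=4$ as well; see Remark \ref{four}.

We now describe the argument and its sources. The overall plan is Tao's: work in a light cone, choose radial and homogeneous energy densities obeying the conservation laws, find a field with those densities, and finally fit a potential to the field. Our field rotates at a constant rate in the variable $\log t$. This kind of twisted self-similarity is mentioned as a possibility in \cite[Remark 5.1]{tao}, and rotating profiles of the complex equation are the starting point of the numerics in \cite{cip}. We use no theorem from these papers.

There are two main simplifications. The first concerns the densities, which in \cite[\S 6]{tao} are glued together from a thin layer at the boundary of the cone and a Hilbert space valued free wave near its axis. We instead take polynomials in $|x|^2/t^2$. The conservation laws then reduce to a two-term recurrence for the coefficients, and positive definiteness follows from the Cauchy--Schwarz inequality.

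The second concerns the field, which in \cite{tao} comes from the Nash embedding theorem. We take the profile of the field to lie on a small sphere, whose radius drops out of the conservation laws. It remains to realise, inside this sphere, a two-dimensional metric whose coefficients depend on only one variable, and this can be done by hand. The formula we use combines the classical helicoidal surfaces of Bour \cite{bour} (see also \cite{dcd}) with small, rapidly turning spirals like those of Nash \cite{nash}. It has an explicit left inverse, which lets us write the first-order extension of the potential from \cite[\S 3]{tao} in closed form.

Throughout the paper $d,p,m$ are as in Theorem \ref{main}, and $a:=\frac{2}{p-1}$. Thus
\begin{equation}\label{exps}
ap=a+2,\qquad a(p+1)=2a+2,
\end{equation}
and the supercriticality hypothesis reads
\begin{equation}\label{super}
2a+2<d.
\end{equation}

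\section{Reduction to a solution in a light cone}

Let $\Gamma:=\{(t,x)\in\R^{1+d}: t>0,\ |x|\leq t\}$. After reversing time, it is enough to find a solution on $\Gamma$ that is unbounded at the vertex.

\begin{theorem}[First reduction]\label{main-2}
There exist $\rho>0$, a smooth function $F_0\colon\R^m\setminus\{0\}\to(0,\infty)$ homogeneous of order $p+1$, and a smooth $\R^m$-valued function $u$ on an open neighbourhood of $\Gamma$, such that
$$|u|=\rho t^{-a}\quad\text{and}\quad \Box u=(\nabla F_0)(u)\qquad\text{on }\Gamma.$$
\end{theorem}

We first deduce Theorem \ref{main} from this statement. Take a smooth $\psi\colon\R^m\to[0,1]$ that vanishes near the origin and equals $1$ for $|v|\geq\frac12$, and put
$$F(v):=\psi(v)F_0(v)+(1-\psi(v))|v|^2.$$
This is a defocusing smooth potential, homogeneous of order $p+1$ outside of the unit ball. Let $T:=\rho^{1/a}$. On $\Gamma\cap\{t\leq T\}$ we have $|u|\geq 1$, so $u$ solves \eqref{nlw} there. Multiplying $u(T,\cdot)$ and $-\partial_t u(T,\cdot)$ by a cutoff equal to $1$ on $\{|x|\leq T\}$ gives data $u_0,u_1\in C_c^\infty(\R^d;\R^m)$.

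Suppose that $w$ is a global smooth solution with these data, and set $z(t,x):=w(T-t,x)-u(t,x)$. Both $z$ and $\partial_t z$ vanish for $t=T$, $|x|\leq T$. On each compact region $\Gamma\cap\{t_0\leq t\leq T\}$ with $t_0>0$ we have $|\Box z|\leq C|z|$, because $\nabla F$ is locally Lipschitz. The usual energy inequality for
$$\int_{|x|\leq t}|\partial_t z|^2+|\nabla_x z|^2+|z|^2\,\dd x,$$
together with Gronwall's inequality for decreasing $t$, gives $z=0$ in this region. Hence $|w(T-t,0)|=\rho t^{-a}$ for $0<t\leq T$, which contradicts the continuity of $w$ at $(T,0)$.

\section{Removing the potential}

From now on we write
$$r:=|x|,\qquad s:=\log t,\qquad y:=r^2/t^2.$$
Note that $y$ is a smooth function of $(t,x)$ for $t>0$, and that $\Gamma$ corresponds to $0\leq y\leq 1$. We look for the field $u$ and its potential energy density $V=F_0(u)$ in the form
\begin{equation}\label{ansatz}
u=t^{-a}U(s,y),\qquad V=t^{-2a-2}f(y),
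\end{equation}
with $U$ periodic in $s$, so that $u$ is discretely self-similar. If $u$ solves the equation, then Euler's identity and the chain rule give
\begin{equation}\label{laws}
\langle u,\Box u\rangle=(p+1)V,\qquad
\langle \partial_t u,\Box u\rangle=\partial_t V,\qquad
\langle \partial_r u,\Box u\rangle=\partial_r V.
\end{equation}
Conversely, these identities will suffice to produce $F_0$, provided that $(s,y)$ can be read off from the direction of $u$.

\begin{theorem}[Second reduction]\label{main-3}
There exist $L,\rho>0$, an open interval $I\supset[0,1]$, a smooth map $U$ from the cylinder $\Sigma:=(\R/L\Z)\times I$ to the sphere $\{v\in\R^m:|v|=\rho\}$, and a smooth function $f\colon I\to\R$ that is positive on $[0,1]$, with the following properties.
\begin{itemize}
\item[(i)] There is an open cone $\Omega\subset\R^m\setminus\{0\}$ containing $U(\Sigma)$, and a smooth map $P\colon\Omega\to\Sigma$, such that $P\circ U$ is the identity and $P(\lambda v)=P(v)$ for all $\lambda>0$ and $v\in\Omega$.
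\item[(ii)] The functions $u,V$ defined by \eqref{ansatz} obey \eqref{laws} for $0<r\leq t$.
\end{itemize}
\end{theorem}

Let us show that this implies Theorem \ref{main-2}. The field $u$ is smooth on the neighbourhood $\{t>0,\ y\in I\}$ of $\Gamma$, and $|u|=\rho t^{-a}$. With $D:=\partial_s-2y\partial_y$, the chain rule gives $\Box u=t^{-a-2}W(s,y)$, where
$$W:=(4y\partial_y^2+2d\,\partial_y)U-(D-a)(D-a-1)U$$
is smooth on $\Sigma$. Regard $f$ as a function on $\Sigma$, and let $\Sigma_0:=(\R/L\Z)\times[0,1]$.

The first identity in \eqref{laws} says that $\langle U,W\rangle=(p+1)f$. The other two say that $\langle\dd u,\Box u\rangle=\dd V$, which in the coordinates $(s,y)$ is
$$\langle \dd U,W\rangle-a\langle U,W\rangle\,\dd s=\dd f-(2a+2)f\,\dd s.$$
By \eqref{exps}, this reduces to $\langle\dd U,W\rangle=\dd f$. Subtracting it from the differential of the first identity, we obtain
\begin{equation}\label{profile}
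\langle U,W\rangle=(p+1)f,\qquad \langle U,\dd W\rangle=p\,\dd f
\end{equation}
for $0<y<1$, and hence on all of $\Sigma_0$ by continuity.

Now define, for $v\in\Omega$,
$$\tilde F(v):=\lambda^p\,\langle v,W(P(v))\rangle-p\,\lambda^{p+1}f(P(v)),\qquad \lambda:=|v|/\rho.$$
This function is smooth and homogeneous of order $p+1$. At a point $v=U(\sigma)$ with $\sigma\in\Sigma_0$ we have $\lambda=1$ and $P(v)=\sigma$. So \eqref{profile} shows that at this point $\tilde F=f>0$ and
\begin{align*}
\dd\tilde F&=\langle\dd v,W\rangle+p\bigl(\langle U,W\rangle-(p+1)f\bigr)\dd\lambda
+\bigl(\langle U,\dd W\rangle-p\,\dd f\bigr)\circ\dd P\\
&=\langle \dd v,W\rangle.
\end{align*}
That is, $(\nabla\tilde F)(U)=W$ on $\Sigma_0$.

On the sphere $\{|v|=\rho\}$, the compact set $U(\Sigma_0)$ lies in the open set where $\tilde F$ is defined and positive. Choose a smooth cutoff $\chi$ on the sphere, with values in $[0,1]$, supported in this open set and equal to $1$ near $U(\Sigma_0)$. Extend $\chi$ to be homogeneous of order $0$, and set
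$$F_0:=\chi\tilde F+(1-\chi)|v|^{p+1}.$$
Then $F_0$ is smooth, positive and homogeneous of order $p+1$ on $\R^m\setminus\{0\}$, and it agrees with $\tilde F$ near $U(\Sigma_0)$. Since $\nabla F_0$ is homogeneous of order $p$, we have on $\Gamma$
$$(\nabla F_0)(u)=t^{-ap}(\nabla F_0)(U)=t^{-a-2}W=\Box u.$$
Thus Theorem \ref{main-2} follows from Theorem \ref{main-3}.

\section{Removing the field}

The left-hand sides of \eqref{laws} can be computed from $|u|^2$ and the inner products of the first derivatives of $u$. We will prescribe these inner products using four polynomials in $y$. Up to simple factors and an additive constant, $E$ is the energy density, $J$ the energy current, $Q$ the squared radial derivative, and $G$ the potential energy density.

\begin{theorem}[Third reduction]\label{main-4}
There exist real polynomials $E,J,Q,G$ in $y$ that solve
\begin{align}
E&=yQ+(2a+1)G,\label{alg}\\
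(2y\partial_y+2a+2)E&=(2y\partial_y+d)J,\label{energy}\\
(2y\partial_y+2a+3)J&=(2y\partial_y+d+1)Q+2G',\label{momentum}
\end{align}
and obey
\begin{equation}\label{pos}
G>0,\qquad Q>0,\qquad J^2\leq EQ\qquad\text{on }[0,1].
\end{equation}
\end{theorem}

In this section we derive Theorem \ref{main-3} from Theorem \ref{main-4}.

\subsection{Selection of $U$}

In the $(s,y)$ plane, consider the one-form $\omega:=y\,\dd s+\frac12\dd y$ and the quadratic form
\begin{equation}\label{metric}
g:=(E+G)\,\dd s^2-2J\,\dd s\,\omega+Q\,\omega^2.
\end{equation}
The forms $\dd s$ and $\omega$ are linearly independent. By \eqref{pos} we have $Q>0$ and $(E+G)Q>J^2$ on $[0,1]$, so $g$ is positive definite there. It is therefore positive definite for $y\in\overline I$, for some bounded open interval $I\supset[0,1]$. The coefficients of $g$ depend only on $y$, so completing the square in $\dd s$ gives
$$g=R^2(\dd s+\Theta'\,\dd y)^2+H\,\dd y^2,$$
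where $R,\Theta,H$ are smooth functions of $y\in\overline I$ and $R,H>0$.

Fix $K>0$ with $K^2>R^2+y^2$ on $\overline I$, and put $S:=(K^2-R^2-y^2)^{1/2}$. For all sufficiently small $\eps>0$, the equation
\begin{equation}\label{psi}
S^2(\Psi')^2=H-\eps^2\bigl((R')^2+(S')^2+1\bigr)
\end{equation}
has a positive right-hand side on $\overline I$, and hence has a smooth real solution $\Psi(y)$. Identify $\R^m$ with $\C\times\C\times\R\times\R^{m-5}$, and define
\begin{equation}\label{U}
U(s,y):=\eps\bigl(R\,e^{i(s+\Theta)/\eps},\ S\,e^{i\Psi/\eps},\ y,\ 0\bigr).
\end{equation}
This map has period $L:=2\pi\eps$ in $s$ and constant length $\rho:=\eps K$. By \eqref{psi},
\begin{equation}\label{iso}
\begin{split}
|\dd U|^2&=R^2(\dd s+\Theta'\,\dd y)^2+S^2(\Psi')^2\,\dd y^2+\eps^2\bigl((R')^2+(S')^2+1\bigr)\dd y^2\\
&=g.
\end{split}
\end{equation}
Property (i) of Theorem \ref{main-3} holds with
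$$\Omega:=\{v\in\R^m: v_1+iv_2\neq 0,\ Kv_5/|v|\in I\}$$
and $P(v):=(s,y)$, where
$$y=Kv_5/|v|,\qquad s=\eps\arg(v_1+iv_2)-\Theta(y)\pmod{2\pi\eps}.$$
Finally, set
\begin{equation}\label{fdef}
f:=aG-\tfrac12a^2\rho^2.
\end{equation}
Since $G>0$ on $[0,1]$ and $\rho=\eps K$, we can fix $\eps$ so small that $f>0$ on $[0,1]$.

\subsection{Verification of the conservation laws}

It remains to check \eqref{laws} for $0<r\leq t$. In the coordinates $(t,r)$ we have $\dd s=\dd t/t$ and $\omega=r\,\dd r/t^2$. Also, $U$ is orthogonal to its first derivatives because $|U|$ is constant. Hence \eqref{metric} and \eqref{iso} show that $u=t^{-a}U$ obeys
\begin{gather*}
|\partial_t u|^2=t^{-2a-2}(E+G+a^2\rho^2),\qquad |\partial_r u|^2=t^{-2a-2}yQ,\\
\langle\partial_t u,\partial_r u\rangle=-rt^{-2a-3}J.
\end{gather*}
Using \eqref{alg} and \eqref{fdef}, we deduce that
\begin{align*}
|\partial_t u|^2-|\partial_r u|^2&=t^{-2a-2}\bigl((2a+2)G+a^2\rho^2\bigr),\\
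k:=\tfrac12\bigl(|\partial_t u|^2+|\partial_r u|^2\bigr)&=t^{-2a-2}(E-f).
\end{align*}

We now apply the product rule three times, recalling that $\Box=-\partial_t^2+\partial_r^2+\frac{d-1}r\partial_r$ on radial functions, and that $t\partial_t y=-2y$ and $r\partial_r y=2y$. First, since $|u|^2=\rho^2t^{-2a}$,
\begin{align*}
\langle u,\Box u\rangle&=\tfrac12\Box|u|^2+|\partial_t u|^2-|\partial_r u|^2\\
&=t^{-2a-2}\bigl((2a+2)G-a(a+1)\rho^2\bigr),
\end{align*}
and this equals $(p+1)V$ by \eqref{exps} and \eqref{fdef}. Second, since $k+V=t^{-2a-2}E$,
\begin{align*}
\langle\partial_t u,\Box u\rangle-\partial_t V
&=-\partial_t(k+V)+\bigl(\partial_r+\tfrac{d-1}r\bigr)\langle\partial_t u,\partial_r u\rangle\\
&=t^{-2a-3}\bigl[(2y\partial_y+2a+2)E-(2y\partial_y+d)J\bigr],
\end{align*}
which vanishes by \eqref{energy}. Third, \eqref{alg} and \eqref{fdef} give $k-V=t^{-2a-2}(yQ+G+a^2\rho^2)$, so that
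\begin{align*}
\langle\partial_r u,\Box u\rangle-\partial_r V
&=-\partial_t\langle\partial_t u,\partial_r u\rangle+\partial_r(k-V)+\tfrac{d-1}r|\partial_r u|^2\\
&=rt^{-2a-4}\bigl[-(2y\partial_y+2a+3)J+2(yQ+G)'+(d-1)Q\bigr],
\end{align*}
which vanishes by \eqref{momentum}. This proves property (ii), and leaves only Theorem \ref{main-4} to be established.

\section{Constructing the polynomials}

Define a sequence of positive numbers by
\begin{equation}\label{rec}
c_0:=1,\qquad c_{j+1}:=\frac{j+2a+2}{j+d}\,c_j.
\end{equation}
Here we use supercriticality. By \eqref{super}, the ratios $c_{j+1}/c_j=1-\frac{d-2a-2}{j+d}$ are less than $1$ and increase with $j$, so
\begin{equation}\label{convex}
c_{j+1}^2\leq c_jc_{j+2}.
\end{equation}
Moreover $c_j\to0$, because $\sum_j\frac1{j+d}$ diverges. Choose $N\geq 1$ with $c_{2N}<\frac{2a}{2a+1}$, and put
$$\kappa:=\frac{2Nc_{2N}}{4aN+(2a+1)(d-1)}.$$
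Then $0<\kappa<\frac{c_{2N}}{2a}$, and we have
\begin{equation}\label{kappa}
c_{2N}+\kappa<1,\qquad 2N(c_{2N}+\kappa)=(2a+1)(2N+d-1)\kappa.
\end{equation}
The required polynomials are
\begin{align*}
E&:=\sum_{n=0}^{N-1}c_{2n}y^n, &
Q&:=\sum_{n=0}^{N-1}c_{2n+2}y^n+\kappa y^{N-1},\\
J&:=\sum_{n=0}^{N-1}c_{2n+1}y^n, &
G&:=\frac{1-(c_{2N}+\kappa)y^N}{2a+1}.
\end{align*}

The difference $E-yQ$ telescopes to $(2a+1)G$, which is \eqref{alg}. The coefficient of $y^n$ in \eqref{energy} is the recurrence \eqref{rec} for $j=2n$. In \eqref{momentum}, the term $\kappa y^{N-1}$ of $Q$ contributes $(2N+d-1)\kappa y^{N-1}$ to the right-hand side. This cancels $2G'$, since by \eqref{kappa}
\begin{equation}\label{Gprime}
2G'=-(2N+d-1)\kappa y^{N-1}.
\end{equation}
The coefficient of $y^n$ in what remains is \eqref{rec} for $j=2n+1$.

On $[0,1]$ we have $Q\geq c_2>0$, and $G>0$ by \eqref{kappa}. Lastly, \eqref{convex} and the Cauchy--Schwarz inequality give
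$$0<J\leq\sum_{n=0}^{N-1}(c_{2n}y^n)^{1/2}(c_{2n+2}y^n)^{1/2}\leq(EQ)^{1/2}.$$
So \eqref{pos} holds. Theorem \ref{main-4} is proved, and with it Theorem \ref{main}. \qed

\begin{remark}[Four components]\label{four}
The fifth coordinate in \eqref{U} serves only to recover $y$. It can be omitted, because $R'<0$ on $[0,1]$. To see this, let $b_j:=c_j-2c_{j+1}+c_{j+2}$, which is non-negative by \eqref{convex}. The coefficient of $\dd s^2$ in \eqref{metric} is
\begin{align*}
R^2&=E+G-2yJ+y^2Q\\
&=(G+\kappa y^{N+1})+1-y+\sum_{n=1}^Nb_{2n-2}y^n+c_{2N}(y^{N+1}-y^N).
\end{align*}
On $[0,1]$, the term $G+\kappa y^{N+1}$ is non-increasing by \eqref{Gprime} and $d\geq3$, and the derivative of $y^{N+1}-y^N$ is at most $1$. Summation by parts then gives
$$(R^2)'\leq-1+c_{2N}+\sum_{j=0}^{2N-1}(j+1)b_j=-2N(c_{2N}-c_{2N+1})<0.$$
Now shrink $I$ so that $R'<0$ on $\overline I$. Take $S:=(K^2-R^2)^{1/2}$, delete the term $+1$ from \eqref{psi}, and keep only the two complex coordinates in \eqref{U}. In the definitions of $\Omega$ and $P$, require $K|v_1+iv_2|/|v|\in R(I)$ and let $y:=R^{-1}(K|v_1+iv_2|/|v|)$. The rest of the proof is unchanged, so Theorem \ref{main} also holds for $m=4$.
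\end{remark}

\end{document}
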